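\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Pt}{\mathcal P}
\newcommand{\F}{{}_2F_1}

\begin{document}

\title{Exact long-time asymptotics for the area and winding of Brownian motion on Hermitian symmetric spaces of non-compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baudoin and Reber proved that the symplectic area $S(t)$ of Brownian motion on an irreducible bounded symmetric domain of rank $r$ satisfies a central limit theorem, and that in tube type the determinant winding $A(t)$ has a Cauchy limit. We find the exact long-time equivalent, constant included, of the joint characteristic function of $(S(t),A(t))$, at every frequency and on every irreducible domain. Its decay undergoes $r$ phase transitions, and both earlier limit theorems belong to the first phase. We also show that $S$ stays at all times within distance $\pi r/4$ of a linear Brownian motion, and that this constant is optimal. Further results are a joint conditional formula at finite time and a local limit theorem with sharp large deviations.
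\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns two line integrals along the Brownian path of a bounded symmetric domain: the symplectic area and the determinant winding. Their limits in distribution were found in \cite{BR}. We determine how their joint Fourier transform behaves for large times at each fixed frequency, and we describe the area path by path.

\subsection*{Background and motivation}

By L\'evy's formula, the area swept by planar Brownian motion has characteristic function $1/\cosh(\alpha t/2)$. Its rate of decay in $t$ is linear in $|\alpha|$. In negative curvature the area is asymptotically Gaussian \cite{BW,BDW,BR}, which suggests a rate quadratic in $\alpha$. A central limit theorem, however, only involves frequencies of order $t^{-1/2}$. We shall see that at fixed frequency both behaviours occur, and that a space of rank $r$ passes from one to the other in $r$ steps.

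\subsection*{The setting}

We keep the normalizations of \cite{BR}. Let $\Omega$ be an irreducible bounded symmetric domain of rank $r$, dimension $n$ and characteristic multiplicities $a\ge1$, $b\ge0$, with $a=2$ if $r=1$. Let $1>\lambda_1\ge\dots\ge\lambda_r\ge0$ be the spectral values, $\tau_i=\operatorname{arctanh}\lambda_i$, and let $N$ be the generic norm, so that $N(z,z)=\prod_i(1-\lambda_i^2)$. The metric has K\"ahler form $i\partial\bar\partial\Phi$, where $\Phi(z)=-\frac12\log N(z,z)$. Put $\J=\prod_i\lambda_i$ and $d^c=\frac1{2i}(\partial-\bar\partial)$. For the Brownian motion $X$ started at $z$, define
\[
S(t)=\int_{X[0,t]}d^c\Phi,\qquad A(t)=\int_{X[0,t]}2\,d^c\log\J .
\]
We assume $\J(z)>0$ whenever $A$ occurs with a non-zero coefficient. In tube type ($b=0$), $A$ is the winding angle of the Jordan determinant. For $b>0$ it is no longer a winding angle, but the integral is still defined and our results cover it.

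We use the constants
\[
\theta=\frac a2,\qquad \rho_k=b+1+(k-1)a,\qquad \nu_k=b+1+(k-1)\theta,\qquad \nu=\nu_r=\frac nr,
\]
and the functions $\Gamma_k(s)=\prod_{i=1}^k\Gamma(s-(i-1)\theta)$, with $\Gamma_0=1$. To a frequency $(\alpha,\beta)\in\R^2$ we attach
\begin{equation}\label{param}
\kappa=\sqrt{b^2+\beta^2}-b,\qquad \mu=\Bigl|\frac\alpha2-\beta\Bigr|,\qquad \sigma=\frac{\mu-\kappa}2,\qquad p=\frac{\mu+\kappa}2 .
\end{equation}

\subsection*{Main results}

\paragraph{The joint characteristic function.}
The central result is Theorem~\ref{main}.

\begin{theorem*}
For every $(\alpha,\beta)\in\R^2$ there is an explicit $c(\alpha,\beta,z)>0$ such that, as $t\to\infty$,
\[
\E_z\bigl[e^{i\alpha S(t)+i\beta A(t)}\bigr]\sim c(\alpha,\beta,z)\,t^{d}\exp\Bigl\{-\frac{r\alpha^2}{8}t+2\sigma t\sum_{k=1}^r(\sigma-\rho_k)_+\Bigr\},
\]
where $d=1$ if $\sigma\in\{\rho_1,\dots,\rho_r\}$ and $d=0$ otherwise. In the first phase $\sigma<\rho_1$,
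\begin{equation}\label{c0}
c(\alpha,\beta,z)=\frac{\Gamma_r(\nu-\sigma)\Gamma_r(\nu+p)}{\Gamma_r(\nu)\Gamma_r(\nu+\kappa)}\,\J(z)^\kappa\,\F\bigl(p,-\sigma;\nu+\kappa;\lambda_1^2(z),\dots,\lambda_r^2(z)\bigr).
\end{equation}
\end{theorem*}

For the area alone the rate of decay is therefore
\[
\sum_{k=1}^r\min\Bigl(\frac{\alpha^2}{8},\frac{\rho_k|\alpha|}{2}\Bigr),
\]
with transitions at $|\alpha|=4\rho_k$. After $j$ transitions, the dominant paths keep $j$ spectral values away from $1$ while the others tend to $1$. For $\alpha=b=0$, formula \eqref{c0} reduces to $\J(z)^{|\beta|}$, which is the Cauchy limit of \cite{BR}. Corollary~\ref{joint} gives the joint limit law on every domain. At finite time, Theorem~\ref{conditional} merges the two conditional formulas of \cite{BR} into a joint one, without the tube assumption.

\paragraph{The area process.}
The central limit theorem of \cite{BR} reads $S(t)/\sqrt t\Rightarrow\mathcal N(0,r/4)$. Theorem~\ref{pathwise} and Corollary~\ref{local} strengthen it as follows.

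\begin{theorem*}
There is a standard linear Brownian motion $W$, adapted to $X$, such that almost surely
\[
\Bigl|S(t)-\frac{\sqrt r}2W(t)\Bigr|<\frac{\pi r}4\qquad\text{for all }t\ge0 .
\]
For $z=0$ no coupling achieves a smaller constant. Moreover, the ratio at $s$ of the density of $S(t)$ to that of $\mathcal N(0,rt/4)$ equals
\begin{equation}\label{psi}
\psi_z(\xi):=\frac{|\Gamma_r(\nu+i\xi)|^2}{\Gamma_r(\nu)^2}\,\F\bigl(i\xi,-i\xi;\nu;\lambda_1^2(z),\dots,\lambda_r^2(z)\bigr),\qquad \xi=\frac s{rt},
\end{equation}
up to an error tending to $0$ uniformly in $s\in\R$.
\end{theorem*}

\subsection*{Comparison with existing literature}

The closest work is \cite{BR}. It extends results of Baudoin and Wang \cite{BW} in rank one and of Baudoin, Demni and Wang \cite{BDW} in type~I. These papers give heat kernel formulas and limits in distribution for one functional at a time. Their Girsanov method goes back to Yor \cite{Yor}, and we use it in Section~\ref{sec:joint}. In rank one, Demni \cite{Demni} found integral formulas for the densities at fixed time, which offer another route to that case. We know of no earlier fixed-frequency asymptotics in higher rank. For $\beta=0$, the first phase is a mod-Gaussian convergence in the sense of \cite{JKN}, on the maximal interval $|\alpha|<4\rho_1$.

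The transitions are related to hyperbolic Landau levels \cite{Comtet}, but they are not the thresholds of the $L^2$ theory. The residual terms in the heat kernel of \cite[Theorem~7]{BR} appear for $|\alpha|>2\rho_1$, whereas the first transition is at $4\rho_1$. To build the eigenfunctions of the higher phases we use the Dixon--Anderson intertwining of Jacobi operators. It is due to Assiotis \cite{Assiotis}, following Ramanan and Shkolnikov \cite{RS}.

The pathwise theorem combines two known geometric facts. One is the existence of K\"ahler potentials with gradient of constant length \cite{KO}. The other is the boundedness of $\arg N$, which underlies the computation of the Gromov norm of the K\"ahler class \cite{DT,CO}. On the upper half-plane, $W$ is up to sign the classical integral $\int dx/y$; see \cite{IM}.

\subsection*{Organisation of the paper}

Section~\ref{sec:prelim} lists the results we quote. Section~\ref{sec:path} proves the pathwise approximation. Section~\ref{sec:joint} expresses the joint characteristic function through a Feynman--Kac semigroup, whose long-time behaviour is found in Section~\ref{sec:main}. Section~\ref{sec:limits} derives the limit theorems. Appendix~\ref{app} contains the computations with the generator.

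\subsection*{Frequently used notations}

\begin{center}
\begin{tabular}{c|l}
Notation & Meaning\\\hline
$x_1\le\dots\le x_r$ & the $\tau_i$ in increasing order\\
$u_i,\ y_i$ & $u_i=\cosh^2x_i$ and $y_i=1/u_i$, so that $1\ge y_1\ge\dots\ge y_r>0$\\
$e_k$ & elementary symmetric polynomial in $y$, with $e_{-1}=e_0=1$, $e_{r+1}=0$\\
$f_k,\ h_k$ & $f_k=e_k^\sigma$ and $h_k=(y_1\cdots y_k)^\sigma$\\
$I_t$ & $\int_0^te_1(y(s))\,ds$\\
$\mathrm B_k(s,s')$ & $\Gamma_k(s)\Gamma_k(s')/\Gamma_k(s+s')$\\
$f\asymp g$ & $f/g$ lies between two positive constants
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelim}

This section states the facts about Brownian motion and special functions that we take from the literature.

\subsection{Brownian motion and its spectral values}

For $k=(k_1,k_2,k_3)$, the Heckman--Opdam operator $\frac12\mathcal L_k$ is the generator of the equation
\begin{equation}\label{sde}
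dx_i=dB_i+\Bigl(\frac{k_2+k_3}2\coth x_i+\frac{k_2}2\tanh x_i+\frac{k_1}2\sum_{l\ne i}\bigl(\coth(x_i-x_l)+\coth(x_i+x_l)\bigr)\Bigr)dt .
\end{equation}
The following facts come from \cite{BR}.
\begin{enumerate}
\item[(F1)] For smooth real $f$, the integral $\int_{X[0,t]}d^cf$ is a local martingale with bracket $\frac14\int_0^t|\nabla f|^2(X(s))ds$, and $(d^cf)^\sharp=\frac12J\nabla f$ (Theorem~1).
\item[(F2)] If $k_1\ge1$ and $k_2+k_3\ge1$, then \eqref{sde} has a unique strong solution from every point of the closed chamber $0\le x_1\le\dots\le x_r$, and it lies in the open chamber for all $t>0$ (Lemma~5). It has a heat kernel $p_t^k$ with respect to
\[
dm_k=\prod_i\sinh^{k_3}(x_i)\sinh^{k_2}(2x_i)\prod_{i<l}|\sinh(x_l-x_i)\sinh(x_l+x_i)|^{k_1}dx .
\]
\item[(F3)] The radial part of $X$ solves \eqref{sde} with $k=(a,1,2b)$ (Theorem~3). At regular points the $2r$ vectors $\nabla\tau_i$, $J\nabla\tau_i$ are orthonormal (Lemma~3).
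\item[(F4)] $\frac12\mathcal L_{a,1,2b}\Phi=n$ and $\frac12\mathcal L_{a,1,2b}\log\J=b\sum_i\sinh^{-2}x_i$. These follow from Lemmas~7 and~8 there, since $(\log\tanh x)'=2\coth2x-2\tanh x$.
\end{enumerate}

\subsection{Jack polynomials and hypergeometric functions}

In $k$ variables put $\mathsf D=\sum_i\partial_i$, $\mathsf E=\sum_iu_i\partial_i$ and
\[
\square_k=\sum_iu_i^2\partial_i^2+a\sum_{i\ne l}\frac{u_i^2}{u_i-u_l}\partial_i .
\]
On monomial symmetric functions, $\square_k$ is triangular for the dominance order, with diagonal entries $\sum_im_i(m_i-1+a(k-i))$. Its monic eigenfunctions are the Jack polynomials $P_{\mathbf m}$. With $(s)_{\mathbf m}=\prod_i(s-(i-1)\theta)_{m_i}$, the ratio $P_{\mathbf m}(1^k)/(k\theta)_{\mathbf m}$ does not depend on $k$. See \cite[Chapter~12]{Forrester}.

Let $Z_{\mathbf m}$ be the multiples of $P_{\mathbf m}$ such that $\sum_{|\mathbf m|=d}Z_{\mathbf m}(\xi)=(\sum_i\xi_i)^d$. For $c>(k-1)\theta$ and $p,q\in\mathbb C$ set
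\[
\F(p,q;c;\xi)=\sum_{\mathbf m}\frac{(p)_{\mathbf m}(q)_{\mathbf m}}{(c)_{\mathbf m}}\frac{Z_{\mathbf m}(\xi)}{|\mathbf m|!},\qquad \max_i|\xi_i|<1 .
\]
This function is holomorphic in $(p,q,\xi)$ and is annihilated by each of the operators
\begin{equation}\label{Di}
\begin{aligned}
D_i={}&\xi_i(1-\xi_i)\partial_i^2+\bigl[c-(k-1)\theta-(p+q+1-(k-1)\theta)\xi_i\bigr]\partial_i-pq\\
&+\theta\sum_{l\ne i}\frac{\xi_i(1-\xi_i)\partial_i-\xi_l(1-\xi_l)\partial_l}{\xi_i-\xi_l}.
\end{aligned}
\end{equation}
If $c-p-q>(k-1)\theta$, the series converges uniformly on $[0,1]^k$ and
\begin{equation}\label{gauss}
\F(p,q;c;1^k)=\frac{\Gamma_k(c)\Gamma_k(c-p-q)}{\Gamma_k(c-p)\Gamma_k(c-q)} .
\end{equation}
See \cite{FK,Yan,Kaneko} and \cite[Chapter~13]{Forrester}. We also use Selberg's integral \cite[Chapter~4]{Forrester}: for $s,s'>(k-1)\theta$,
\begin{equation}\label{selberg}
\int_{[0,1]^k}\prod_iy_i^{s-(k-1)\theta-1}(1-y_i)^{s'-(k-1)\theta-1}\prod_{i<l}|y_i-y_l|^a\,dy=c_{k,a}\,\mathrm B_k(s,s').
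\end{equation}

Finally, let $u_1\le\dots\le u_k$, and let $(w_i)$ be a Dirichlet vector with all parameters equal to $\theta$. The roots $v_i$ of the polynomial $\sum_iw_i\prod_{l\ne i}(T-u_l)$ satisfy $u_i\le v_i\le u_{i+1}$. The Markov kernel $\Lambda f(u)=\E f(v)$ is the Dixon--Anderson kernel \cite[Chapter~4]{Forrester}. By \cite[Section~6]{OO}, if $\mathbf m$ has at most $k-1$ parts, then
\begin{equation}\label{OO}
\Lambda\Bigl(\frac{P_{\mathbf m}}{P_{\mathbf m}(1^{k-1})}\Bigr)=\frac{P_{\mathbf m}}{P_{\mathbf m}(1^k)} .
\end{equation}
Consider the Jacobi operator
\[
\K^k_{P,Q}=\sum_i\Bigl[u_i(u_i-1)\partial_i^2+(Pu_i-Q)\partial_i+a\sum_{l\ne i}\frac{u_i(u_i-1)}{u_i-u_l}\partial_i\Bigr]=\square_k-\tfrac12[\mathsf D,\square_k]+P\mathsf E-Q\mathsf D .
\]
The intertwining relation of \cite{Assiotis} holds on symmetric polynomials for all real $P,Q$:
\begin{equation}\label{inter}
\K^k_{P,Q}\,\Lambda=\Lambda\,\K^{k-1}_{P+a,\,Q+\theta}.
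\end{equation}
Indeed, $\Lambda$ commutes with translations and dilations, hence with $\mathsf D$ and $\mathsf E$. Formula \eqref{OO} gives $\square_k\Lambda=\Lambda(\square_{k-1}+a\mathsf E)$, and $[\mathsf D,\mathsf E]=\mathsf D$.

\section{Pathwise approximation of the area}\label{sec:path}

In this section we replace $\Phi$ by a potential whose area process is exactly Brownian, and we bound the difference.

\begin{theorem}\label{pathwise}
For every $z\in\Omega$ there is a standard Brownian motion $W$, adapted to $X$, such that almost surely $|S(t)-\frac{\sqrt r}2W(t)|<\pi r/4$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Let $e$ be the sum of a Jordan frame in which $z$ is diagonal, so that $N(\zeta z,e)=\prod_i(1-\zeta\lambda_i(z))$. The holomorphic polynomial $N(\cdot,e)$ has degree $r$ and no zero in $\Omega$. Let $\arg N(\cdot,e)$ be the continuous argument vanishing at $0$. It also vanishes at $z$.

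\smallskip\noindent\textbf{Step 1: A new potential.}
Put $\Phi_e=\Phi+\log|N(\cdot,e)|$. The added term is pluriharmonic, so $\Delta\Phi_e=2n$. The function
\[
e^{-2\nu\Phi_e(w)}=\bigl(N(w,w)/|N(w,e)|^2\bigr)^{n/r}
\]
is the Poisson kernel at the point $e$ of the Shilov boundary, and is therefore harmonic \cite{Koranyi}. Hence $4\nu^2|\nabla\Phi_e|^2=4\nu n$, that is, $|\nabla\Phi_e|^2=r$. By (F1) and L\'evy's theorem, $\int_{X[0,t]}d^c\Phi_e=\frac{\sqrt r}2W(t)$ for a standard Brownian motion $W$. Since $d^c\log|f|=\frac12d\arg f$ for holomorphic $f$,
\[
\tfrac{\sqrt r}2W(t)=S(t)+\tfrac12\arg N(X(t),e).
\]

\noindent\textbf{Step 2: The boundary term.}
For $w\in\Omega$, the polynomial $\zeta\mapsto N(\zeta w,e)$ has no zero in the closed unit disc. It thus equals $\prod_{i=1}^r(1-c_i\zeta)$ with $|c_i|<1$. Each factor stays in the right half-plane for $0\le\zeta\le1$, so $|\arg N(w,e)|<\pi r/2$.
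\end{proof}

Because the bound is deterministic, the functional central limit theorem, Strassen's law of the iterated logarithm and Schilder's large deviation principle all pass from $\frac{\sqrt r}2W$ to $S$.

\section{The joint characteristic function}\label{sec:joint}

In this section we reduce the joint law of $(S,A)$ to the single additive functional $I_t$, and we compute the Laplace transform of $I_\infty$.

\subsection{Reduction to a Feynman--Kac semigroup}

Let $\mathbb P^\kappa$ be the law of the solution of \eqref{sde} with $k=(a,1-2\kappa,2b+4\kappa)$. Its generator is $\M=\frac12\mathcal L_{a,1,2b}+\kappa\nabla\log\J\cdot\nabla$. Set
\[
\Pt_tf=\E^\kappa\bigl[e^{2\sigma pI_t}f(x(t))\bigr],\qquad \G=\M+2\sigma p\,e_1 .
\]

\begin{proposition}\label{reduction}
Given the radial path, $\alpha S(t)+\beta A(t)$ is a centred Gaussian variable with variance
\begin{equation}\label{variance}
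\frac{r\alpha^2}4t-\mu^2I_t+\beta^2\int_0^t\sum_i\sinh^{-2}x_i(s)\,ds .
\end{equation}
For every bounded Borel function $f$,
\begin{equation}\label{FK}
\E_z\bigl[e^{i\alpha S(t)+i\beta A(t)}f(x(t))\bigr]=e^{-r\alpha^2t/8}\,\J(z)^\kappa\,\Pt_t(\J^{-\kappa}f)(x(0)).
\end{equation}
\end{proposition}

\begin{proof}
Apply (F1) to $\alpha\Phi+2\beta\log\J$. If $\beta\ne0$ we work on $\{\J>0\}$, which $X$ never leaves. By (F3), the local martingale $\alpha S+\beta A$ is orthogonal to the Brownian motion $B$ driving $x$, and its bracket has density
\[
U=\sum_i\Bigl(\bigl(\tfrac\alpha2-\beta\bigr)\tanh x_i+\beta\coth x_i\Bigr)^2=\frac{r\alpha^2}4-\mu^2e_1+\beta^2\sum_i\sinh^{-2}x_i .
\]
After enlarging the probability space if necessary, it equals $\int\sqrt U\,dB'$ for a Brownian motion $B'$ orthogonal to $B$. By L\'evy's theorem $B'$ is independent of $B$, hence of the strong solution $x$. This proves the first claim.

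We have $|\nabla\log\J|^2=\sum_i\sinh^{-2}x_i-e_1$ and $\kappa^2+2b\kappa=\beta^2$. By (F4), the stochastic exponential of $\kappa\int\nabla\log\J\cdot dB$ is therefore
\[
\Bigl(\frac{\J(X(t))}{\J(z)}\Bigr)^\kappa\exp\Bigl(\frac{\kappa^2}2I_t-\frac{\beta^2}2\int_0^t\sum_i\sinh^{-2}x_i(s)\,ds\Bigr).
\]
It is bounded because $\kappa\le|\beta|$. By Girsanov's theorem and (F2), it is the density of $\mathbb P^\kappa$ up to time $t$. Since $\mu^2-\kappa^2=4\sigma p$, formula \eqref{FK} follows from \eqref{variance}.
\end{proof}

\subsection{The conditional formula}

\begin{theorem}\label{conditional}
Let $k=(a,1+2\mu,2b+2\kappa-2\mu)$ and $h(x)=\prod_i\sinh^\kappa(x_i)\cosh^\mu(x_i)$. For $t>0$ and almost every $x$,
\[
\E_z\bigl[e^{i\alpha S(t)+i\beta A(t)}\mid x(t)=x\bigr]=4^{r\mu}\,e^{(2p(rp+n)-r\alpha^2/8)t}\,h(x(0))\,h(x)\,\frac{p_t^{k}(x(0),x)}{p_t^{a,1,2b}(x(0),x)} .
\]
\end{theorem}

\begin{proof}
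Lemma~\ref{powers} and $\sum_{i\le r}\rho_i=n$ give $\G e_r^{-p}=2p(rp+n)e_r^{-p}$. The associated Girsanov transform adds the bounded drift $2p\tanh x_i$, which turns $\M$ into $\frac12\mathcal L_k$. As $h=\J^\kappa e_r^{-p}$, the right side of \eqref{FK} equals
\[
e^{(2p(rp+n)-r\alpha^2/8)t}\,h(x(0))\int\frac fh\;p_t^k(x(0),\cdot)\,dm_k .
\]
It remains to note that $dm_k=4^{r\mu}h^2\,dm_{a,1,2b}$.
\end{proof}

The cases $\beta=0$ and $\alpha=b=0$ are Theorems~5 and~6 of \cite{BR}.

\subsection{The law of $I_\infty$}

\begin{proposition}\label{perpetuity}
Fix $\kappa\ge0$, and let $\sigma=(\mu-\kappa)/2$ and $p=(\mu+\kappa)/2$, where $\mu$ is either imaginary or in $[0,\kappa+2\rho_1)$. Then $y_1(t)\to0$ and $I_\infty<\infty$, $\mathbb P^\kappa$-almost surely, and
\[
\E^\kappa\bigl[e^{2\sigma pI_\infty}\bigr]=\frac{\Gamma_r(\nu-\sigma)\Gamma_r(\nu+p)}{\Gamma_r(\nu)\Gamma_r(\nu+\kappa)}\,\F(p,-\sigma;\nu+\kappa;1-y(0)).
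\]
\end{proposition}

\begin{proof}
By \eqref{Mek}, $\M e_1\le-2y_1^2$. So $e_1(y(t))$ is a non-negative supermartingale and $\int_0^\infty y_1^2\,dt<\infty$. It converges, and its limit must be $0$.

Put $\vartheta=2\sigma p=(\mu^2-\kappa^2)/2$. The function $F=\F(p,-\sigma;\nu+\kappa;1-y)$ is continuous on $[0,1]^r$, since $\nu>(r-1)\theta$, and $\G F=0$ by Lemma~\ref{forms}. For $\vartheta<0$ the process $e^{\vartheta I_t}F(y(t))$ is thus a bounded martingale. Letting $t\to\infty$ and using \eqref{gauss} gives the formula. Letting $\vartheta\uparrow0$ shows that $I_\infty<\infty$.

The right side is even and holomorphic in $\mu$ for $|\operatorname{Re}\mu|<\kappa+2\rho_1$. It is therefore holomorphic in $\vartheta$ near the half-line $(-\infty,2\rho_1(\rho_1+\kappa))$. By Landau's theorem, the Laplace transform of a positive measure is singular at its abscissa of convergence. Hence the identity holds on the whole half-line.
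\end{proof}

\section{Long-time behaviour at every frequency}\label{sec:main}

This section proves the main theorem. We construct an eigenfunction for each phase, establish a priori bounds, and then show that the lowest spectral values relax to a Selberg distribution.

\subsection{Statement}

Let $j\in\{0,\dots,r\}$ be the number of indices $k\le r$ with $\rho_k<\sigma$. We call $\sigma$ \emph{critical} if $j<r$ and $\sigma=\rho_{j+1}$. Put
\[
E_k=2\sigma\sum_{i=1}^k(\sigma-\rho_i).
\]
For $v\in[1,\infty)^{r-j}$ let
\[
F_j(v)=\F\bigl(p-j\theta,-\sigma;\nu+\kappa;1-v_1^{-1},\dots,1-v_{r-j}^{-1}\bigr),\qquad H_j(v)=(v_1\cdots v_{r-j})^\sigma F_j(v).
\]
With $\Lambda^j$ denoting $j$ successive Dixon--Anderson steps, define
\[
\Psi_j=e_r^\sigma\,(\Lambda^jH_j)(u)\quad(j<r),\qquad \Psi_r=e_r^\sigma .
\]
Here $e_r=N(z,z)$, and $\Psi_j=1$ at the origin. Finally, set
\begin{gather*}
M_j(m)=\frac{\mathrm B_j(\sigma-\nu_j,\ \nu_j+\kappa-m/2)}{\mathrm B_j(2\sigma-\nu_j,\ \nu_j+\kappa)},\\
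C_j=\frac{\Gamma_j(j\theta)\,\Gamma_j(r\theta+\sigma)}{\Gamma_j(r\theta)\,\Gamma_j(j\theta+\sigma)}\cdot\frac{\Gamma_{r-j}(\nu+j\theta-\sigma)\,\Gamma_{r-j}(\nu+p)}{\Gamma_{r-j}(\nu+j\theta)\,\Gamma_{r-j}(\nu+\kappa)} .
\end{gather*}
For $j<r$, the last factor of $\Gamma_{r-j}(\nu+j\theta-\sigma)$ is $\Gamma(\rho_{j+1}-\sigma)$. Let $C_j^*$ be $C_j$ with this factor replaced by $2\sigma$.

\begin{theorem}\label{main}
Let $(\alpha,\beta)\in\R^2$ and $z\in\Omega$, with $\J(z)>0$ if $\beta\ne0$. Then $\Psi_j(z)>0$ and, as $t\to\infty$,
\[
\E_z\bigl[e^{i\alpha S(t)+i\beta A(t)}\bigr]\sim M_j(\kappa)\,\J(z)^\kappa\,\Psi_j(z)\,e^{(E_j-r\alpha^2/8)t}\times
\begin{cases}C_j&\text{if $\sigma$ is not critical,}\\ C_j^*\,t&\text{if $\sigma$ is critical.}\end{cases}
\]
\end{theorem}

By \eqref{FK}, this is a statement about $\Pt_t\J^{-\kappa}$. In the proof we regard $\kappa\ge0$, $\sigma\ge-\kappa/2$ and $b\ge0$ as free real parameters, with $p=\kappa+\sigma$, $\mu=\kappa+2\sigma$ and $\nu=\nu_r$. Proposition~\ref{perpetuity} and its proof remain valid. The critical case is considered only for integer $b$, and then $\sigma$ is an integer. We assume $x_1(0)>0$ if $\kappa>0$. Write
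\[
\ell(t)=\begin{cases}e^{E_jt}&\text{if $\sigma$ is not critical,}\\(1+t)e^{E_jt}&\text{if $\sigma$ is critical,}\end{cases}\qquad\quad \delta=\frac{y_{j+1}}{y_j}\quad(y_0=1,\ y_{r+1}=0).
\]
Since $e_k\asymp y_1\cdots y_k$, we have $f_j\asymp h_j$ and, for $j<r$, $\delta\asymp\omega:=e_{j-1}e_{j+1}/e_j^2$. Also $f_j=h_j(1+O(\delta))$. Constants in pointwise inequalities are uniform on the chamber. Constants in estimates as $t\to\infty$ may depend on the starting point.

\subsection{Eigenfunctions}

\begin{lemma}\label{eigen}
Let $j\ge1$ and let $\sigma$ be non-critical. Then $|\Psi_j|\le Cf_j$, the ratio $\Psi_j/f_j$ tends to $1/C_j$ as $\delta\to0$, and $\Pt_t\Psi_j=e^{E_jt}\Psi_j$.
\end{lemma}

\begin{proof}
For $j=r$ we have $\Psi_r=f_r$ and $C_r=1$, and Lemma~\ref{powers} applies. Let $k=r-j\ge1$.

\smallskip\noindent\textbf{Step 1: Size of $\Psi_j$.}
Let $v$ have law $\Lambda^j(u,\cdot)$. Interlacing gives $u_i\le v_i\le u_{i+j}$. Hence $Y=v_1\cdots v_k/(u_{j+1}\cdots u_r)$ lies in $(0,1]$, and
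\[
\Psi_j=h_j\,\E\bigl[Y^\sigma F_j(v)\bigr].
\]
For the parameters of $F_j$, the quantity $c-p-q$ in \eqref{gauss} is $\nu+j\theta>(k-1)\theta$. So $F_j$ is bounded, which proves the first claim.

In $k$ variables $P_{(m^k)}(v)=(v_1\cdots v_k)^m$. By \eqref{OO},
\[
\E Y^m=\frac{P_{(m^k)}(u)}{P_{(m^k)}(1^r)\,(u_{j+1}\cdots u_r)^m}.
\]
The monomials of $P_{(m^k)}(u)$ have total degree $mk$ and degree at most $m$ in each variable. The monomial $(u_{j+1}\cdots u_r)^m$ has coefficient $1$, and every other one is at most $u_j/u_{j+1}=\delta$ times as large. Thus, as $\delta\to0$,
\[
\E Y^m\longrightarrow\frac{(k\theta)_{(m^k)}}{(r\theta)_{(m^k)}}=\prod_{i=1}^k\frac{(i\theta)_m}{((i+j)\theta)_m}.
\]
So $Y$ converges in law to a product $Y_\infty>0$ of independent $\mathrm{Beta}(i\theta,j\theta)$ variables, and
\[
\E Y_\infty^\sigma=\prod_{i=1}^k\frac{\Gamma(i\theta+\sigma)\Gamma((i+j)\theta)}{\Gamma(i\theta)\Gamma((i+j)\theta+\sigma)}=\frac{\Gamma_j(j\theta+\sigma)\Gamma_j(r\theta)}{\Gamma_j(j\theta)\Gamma_j(r\theta+\sigma)} .
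\]
Moreover $v_1\ge Yu_{j+1}\ge Y/\delta$ tends to infinity in probability. Hence $F_j(v)$ tends in probability to the Gauss sum \eqref{gauss}. The product of the two limits is $1/C_j$.

\smallskip\noindent\textbf{Step 2: The eigenvalue.}
Apply Lemma~\ref{forms} in rank $k$, with $(b,p,\sigma)$ replaced by $(b+ja,p-j\theta,\sigma)$. This leaves $\nu+\kappa$ unchanged and replaces $(P,Q,E_r)$ by $(P+ja,Q+j\theta,E_r-E_j)$. With $\K'=\K^k_{P+ja,Q+j\theta}$ we obtain
\[
(2\K'+E_r-E_j)H_j=0 .
\]
For a symmetric polynomial $H$, Lemma~\ref{forms} and \eqref{inter} give
\begin{equation}\label{approx}
(\G-E_j)(e_r^\sigma\Lambda^jH)=e_r^\sigma\,\Lambda^j(2\K'+E_r-E_j)H .
\end{equation}
Fix $R>u_r(0)$, and let symmetric polynomials $H$ tend to $H_j$ in $C^2([1,R]^k)$. A symmetric function $g$ satisfies $|\partial_ig-\partial_lg|\le C|v_i-v_l|\,\|g\|_{C^2}$. Since $\Lambda^j$ is Markov and preserves $[1,R]$, the right side of \eqref{approx} tends to $0$ uniformly on $\{u_r\le R\}$. By It\^o's formula, $e^{2\sigma pI_t-E_jt}\Psi_j(x(t))$ is a martingale when stopped at the first time that $u_r=R$. As $\Psi_j$ is bounded, we may let $R\to\infty$.
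\end{proof}

\subsection{A priori bounds}

Call a positive function $f$ \emph{tame} if $\nabla\log f$ and $\M\log f$ are bounded, the gradient being taken in $x$. Then $\G f/f$ is bounded. By Lemma~\ref{powers}, every product of real powers of $e_1,\dots,e_r$ is tame. If $f,g\ge0$ and $f$ is smooth, It\^o's formula and Fatou's lemma give
\begin{equation}\label{duhamel}
\G f\le Ef+g\quad\Longrightarrow\quad \Pt_tf\le e^{Et}f+\int_0^te^{E(t-s)}\Pt_sg\,ds .
\end{equation}

\begin{lemma}\label{finite}
Let $\sigma$ be a positive integer, and let $\mathcal V$ be the space of symmetric polynomials in $y$ of degree at most $\sigma$ in each variable. Then $\G$ preserves $\mathcal V$, and $\Pt_t=e^{t\G}$ on $\mathcal V$. The eigenvalues, counted with multiplicity, are
\[
2\sum_{i=1}^rm_i(m_i-\rho_i),\qquad \sigma\ge m_1\ge\dots\ge m_r\ge0 .
\]
If $\sigma$ is critical, the largest one is $E_j=E_{j+1}$, and it has multiplicity two.
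\end{lemma}

\begin{proof}
The space $e_r^{-\sigma}\mathcal V$ consists of the symmetric polynomials in $u$ of degree at most $\sigma$ in each variable. It is preserved by $\square_r$, $\mathsf D$ and $\mathsf E$. The operator $\K^r_{P,Q}$ is triangular on it, with diagonal entries $\sum_ik_i(k_i-1+P+a(r-i))$. Now use Lemma~\ref{forms} and put $k_{r+1-i}=\sigma-m_i$. The identity $\Pt_t=e^{t\G}$ follows from It\^o's formula, since the elements of $\mathcal V$ are bounded.

Let $\sigma=\rho_{j+1}$. On $[0,\sigma]$, the function $m(m-\rho_i)$ is maximal only at $\sigma$ if $i\le j$, only at $0$ if $i>j+1$, and exactly at the two endpoints if $i=j+1$.
\end{proof}

\begin{lemma}\label{bounds}
As $t\to\infty$:
\begin{enumerate}
\item[(i)] $\Pt_tf_j=O(\ell(t))$;
\item[(ii)] $\Pt_t(\delta f_j)=o(\ell(t))$;
\item[(iii)] $\Pt_t\bigl(\J^{-\kappa(1+\epsilon)}f_j^{-\epsilon}\bigr)=O(\ell(t))$ for some $\epsilon\in(0,1)$. In particular $\Pt_t1=O(\ell(t))$.
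\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma<\rho_1$, then (i) and (ii) follow from Proposition~\ref{perpetuity} by dominated convergence. In Steps 1 and 2 we therefore assume $\sigma\ge\rho_1\ge1$. The last term of \eqref{Gek} with $s=\sigma$ is then non-positive, so
\begin{equation}\label{super}
\G f_k\le\Bigl(E_k+C\frac{e_{k+1}}{e_k}\Bigr)f_k,\qquad 0\le k\le r.
\end{equation}
The ratio $e_{k+1}/e_k$ is bounded. Hence, for all $\eta,s>0$,
\begin{equation}\label{young}
C\,e_{k+1}/e_k\le\eta+C_{\eta,s}\,(e_{k+1}/e_k)^s .
\end{equation}

\noindent\textbf{Step 1: Proof of (i).}
In the critical case $f_j\in\mathcal V$, and Lemma~\ref{finite} applies. Otherwise $E_j>E_{j+1}>\dots>E_r$. We have $\G f_r=E_rf_r$, which settles the case $j=r$. For $k<r$, \eqref{super} and \eqref{young} give $\G f_k\le(E_k+\eta)f_k+C_\eta f_{k+1}$. Downward induction with \eqref{duhamel} yields $\Pt_tf_k=O(e^{(E_k+\eta)t})$ for all $k\ge j$ and $\eta>0$. By H\"older's inequality,
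\[
\Pt_t\Bigl(\frac{e_{j+1}}{e_j}f_j\Bigr)\le(\Pt_tf_j)^{1-1/\sigma}(\Pt_tf_{j+1})^{1/\sigma}=O\bigl(e^{(E_j-\eta')t}\bigr)
\]
for some $\eta'>0$. Now \eqref{super} with $k=j$ and \eqref{duhamel} give (i).

\smallskip\noindent\textbf{Step 2: Proof of (ii).}
We may assume $j<r$. By \eqref{Ghk}, for some $c>0$,
\[
(\G-E_j)h_j\ge c\bigl(y_{j+1}+(1-y_j)\delta\bigr)h_j=c\,\delta h_j .
\]
The function $h_j$ is smooth in $x$ with bounded gradient, so It\^o's formula gives
\begin{equation}\label{sub}
e^{-E_jt}\Pt_th_j\ge h_j+c\int_0^te^{-E_js}\Pt_s(\delta h_j)\,ds .
\end{equation}
Put $D(t)=e^{-E_jt}\Pt_t(\omega f_j)$. By (i) and \eqref{sub}, $\int_0^tD=O(e^{-E_jt}\ell(t))$.

If $\sigma$ is not critical, $D$ is thus integrable. Since $\omega f_j$ is tame, $D(t+s)\le e^{Cs}D(t)$, and so $D(t)\le e^C\int_{t-1}^tD\to0$.

If $\sigma$ is critical, then $\omega f_j\in\mathcal V$. Indeed it equals $e_1$ for $j=0$, and it equals $e_{j-1}e_{j+1}e_j^{\sigma-2}$ with $\sigma\ge2$ for $j\ge1$. Lemma~\ref{finite} gives $D(t)=c't+O(1)$, and $\int_0^tD=O(t)$ forces $c'=0$.

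\smallskip\noindent\textbf{Step 3: Proof of (iii).}
For $0\le k\le j$ let $g_k=f_k(f_k/f_j)^\epsilon$. If $k<j$, tameness and \eqref{super} give
\[
\G g_k\le\Bigl(E_k+C\epsilon+C\frac{e_{k+1}}{e_k}\Bigr)g_k,
\]
with $C$ independent of $\epsilon\in(0,1)$. Here $E_k<E_j$ and $g_{k+1}/g_k=(e_{k+1}/e_k)^{\sigma(1+\epsilon)}$. For small $\epsilon$ and $\eta$, \eqref{young} therefore gives $\G g_k\le(E_j-\eta)g_k+C'g_{k+1}$. Starting from $g_j=f_j$, downward induction with \eqref{duhamel} shows that $\Pt_tg_0=O(\ell(t))$. This is (iii) when $\kappa=0$.

Let $\kappa>0$, $m=\kappa(1+\epsilon)$ and $G=\J^{-m}g_0$. By (F4), $\M\log\J\ge\kappa|\nabla\log\J|^2$. Hence
\[
\frac{\G G}{G}\le-\frac{m\kappa(1-\epsilon)}2|\nabla\log\J|^2+C|\nabla\log\J|+C .
\]
The right side is bounded above. It is at most $-1$ outside a set where $|\nabla\log\J|$, and hence $\J^{-m}$, is bounded. So $\G G\le-G+C'g_0$. Since $E_j\ge0$, \eqref{duhamel} completes the proof.
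\end{proof}

\subsection{Relaxation of the lowest spectral values}

\begin{lemma}\label{relax}
For $m\in\{0,\kappa\}$, we have $\Pt_t\J^{-m}=M_j(m)\,\Pt_tf_j+o(\ell(t))$.
\end{lemma}

\begin{proof}
Steps 1 and 2 are needed only when $j\ge1$.

\smallskip\noindent\textbf{Step 1: The limiting diffusion.}
On the open chamber of rank $j$ put
\[
\mathcal U=\sum_{i\le j}\Bigl[\bigl(b+\kappa+\tfrac12\bigr)\log\sinh x_i-\bigl(\mu-\tfrac12\bigr)\log\cosh x_i\Bigr]+\theta\sum_{i<l\le j}\log\bigl[\sinh(x_l-x_i)\sinh(x_l+x_i)\bigr].
\]
The equation $d\tilde x=dB+\nabla\mathcal U(\tilde x)\,dt$ is covered by (F2). Let $\tilde P_t$ be its semigroup. In the variables $y$, its reversible measure $e^{2\mathcal U}dx$ is proportional to
\[
\prod_{i\le j}y_i^{2\sigma-\rho_j-1}(1-y_i)^{b+\kappa}\prod_{i<l\le j}|y_i-y_l|^a\,dy .
\]
This measure is finite; let $\Pi$ be its normalization. A conservative elliptic diffusion on a connected open set converges in law to its invariant probability from every starting point. So $\tilde P_L\varphi\to\Pi(\varphi)$ pointwise as $L\to\infty$, for bounded Lipschitz $\varphi$.

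Since $\mu>2$, the function $\mathcal U$ is concave. The distance between two solutions driven by the same noise is therefore non-increasing. Hence the functions $\tilde P_L\varphi$ are uniformly Lipschitz, and the convergence is uniform on bounded sets. As $f_j\le Cy_j^\sigma$, it follows that
\[
\eta_L:=\sup f_j\,\bigl|\tilde P_L\varphi-\Pi(\varphi)\bigr|\longrightarrow0 .
\]

\noindent\textbf{Step 2: Decoupling.}
Let $\varphi$ be a bounded Lipschitz function of $x'=(x_1,\dots,x_j)$. We claim that
\begin{equation}\label{decouple}
\bigl|e^{-E_jL}\Pt_L(\varphi f_j)-f_j\,\tilde P_L\varphi\bigr|\le C_{L,\varphi}\,\delta f_j .
\end{equation}
Let $\mathbb Q$ be obtained from $\mathbb P^\kappa$ by adding the bounded drift $\partial_{x_i}\log f_j=-2\sigma\chi_i\tanh x_i$, where $\chi_i=y_i\partial_{y_i}\log e_j$. Then
\[
e^{-E_jL}\Pt_L(\varphi f_j)=f_j\,\E^{\mathbb Q}\Bigl[e^{\int_0^LV(x(s))ds}\varphi(x'(L))\Bigr],\qquad V=\frac{\G f_j}{f_j}-E_j .
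\]
We have $1-\chi_i\le C\delta$ for $i\le j$, $\chi_i\le C\delta$ for $i>j$, and $e_{j+1}/e_j\le C\delta$. So $|V|\le C\delta$ by \eqref{Gek}.

For $i\le j<l$ we have $e^{-2(x_l-x_i)}\le\delta$, because $\log\cosh$ is $1$-Lipschitz. When $\delta\le\frac12$ this gives $|\coth(x_i-x_l)+\coth(x_i+x_l)|\le4\delta$, and the drift of $x'$ under $\mathbb Q$ is then $\nabla\mathcal U(x')+O(\delta)$.

Run $\tilde x$ from $x'(0)$ with the same noise as $x'$, and put $\delta^*=\sup_{s\le L}\delta(x(s))$. On $\{\delta^*\le\frac12\}$, concavity of $\mathcal U$ gives $|x'(L)-\tilde x(L)|\le CL\delta^*$. On the complement we use that $\varphi$ and $V$ are bounded. In both cases
\[
\Bigl|e^{\int_0^LV}\varphi(x'(L))-\varphi(\tilde x(L))\Bigr|\le C_{L,\varphi}\,\delta^* .
\]
If $j=r$, then $\delta^*=0$. Otherwise $\log\omega$ has bounded drift and diffusion coefficient under $\mathbb Q$, so $\E^{\mathbb Q}\delta^*\le C_L\,\delta(x(0))$. This proves \eqref{decouple}.

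Use \eqref{decouple} for $\varphi-\Pi(\varphi)$ and apply $\Pt_{t-L}$. By Lemma~\ref{bounds},
\[
\bigl|\Pt_t\bigl((\varphi-\Pi(\varphi))f_j\bigr)\bigr|\le e^{E_jL}\bigl(\eta_L\Pt_{t-L}1+C_{L,\varphi}\Pt_{t-L}(\delta f_j)\bigr)\le C\eta_L\ell(t)+o(\ell(t)),
\]
with $C$ independent of $L$. Letting $t\to\infty$ and then $L\to\infty$ gives
\begin{equation}\label{mix}
\Pt_t(\varphi f_j)=\Pi(\varphi)\,\Pt_tf_j+o(\ell(t)).
\end{equation}
For $j=0$ the function $\varphi$ is a constant, and \eqref{mix} is trivial.

\smallskip\noindent\textbf{Step 3: Truncation.}
Let $\varphi_m=\prod_{i\le j}y_i^{-\sigma}(1-y_i)^{-m/2}$. By \eqref{selberg}, $\Pi(\varphi_m)=M_j(m)$; for $j\ge1$ the integral converges because $\sigma>\rho_j$. For $R>0$, the function $\varphi_m\wedge R$ is bounded and Lipschitz in $x'$. When $\delta\le\frac12$ we have $\J^{-m}/f_j=\varphi_m(1+O(\delta))$. Hence, on the whole chamber,
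\[
\bigl|\J^{-m}\wedge(Rf_j)-(\varphi_m\wedge R)f_j\bigr|\le C_R\,\delta f_j,\qquad
(\J^{-m}-Rf_j)_+\le R^{-\epsilon}\J^{-\kappa(1+\epsilon)}f_j^{-\epsilon}.
\]
By \eqref{mix} and Lemma~\ref{bounds},
\[
\limsup_{t\to\infty}\ \ell(t)^{-1}\bigl|\Pt_t\J^{-m}-\Pi(\varphi_m\wedge R)\,\Pt_tf_j\bigr|\le CR^{-\epsilon}.
\]
Let $R\to\infty$ and use Lemma~\ref{bounds}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\noindent\textbf{Step 1: Non-critical frequencies.}
We show that
\begin{equation}\label{limit}
e^{-E_jt}\Pt_tf_j\longrightarrow C_j\Psi_j>0 .
\end{equation}
For $j=0$ this is Proposition~\ref{perpetuity}. For $j\ge1$, Lemma~\ref{eigen} gives $|C_j\Psi_j-f_j|\le(\eta+C_\eta\delta)f_j$ for every $\eta>0$. Apply $e^{-E_jt}\Pt_t$, which fixes $\Psi_j$, and use Lemma~\ref{bounds}(i) and (ii). This proves the convergence. The limit is at least $h_j>0$, because $f_j\ge h_j$ and $\G h_j\ge E_jh_j$. Lemma~\ref{relax} now gives
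\begin{equation}\label{limit2}
e^{-E_jt}\Pt_t\J^{-m}\longrightarrow M_j(m)\,C_j\Psi_j,\qquad m\in\{0,\kappa\}.
\end{equation}
With \eqref{FK}, this is the theorem in the non-critical case.

\smallskip\noindent\textbf{Step 2: Critical frequencies.}
Suppose that $\sigma=\rho_{j+1}$ for $b=b_0$. Keep $\kappa$ and the integer $\sigma$ fixed, and let $b$ vary. On $\mathcal V$, the operator $\G$ depends affinely on $b$. By Lemma~\ref{finite} and Cramer's rule, the $\mathcal V$-valued function
\[
R(\zeta,b)=(\zeta-E_j)(\zeta-E_{j+1})\,(\zeta-\G)^{-1}1
\]
is holomorphic near $(E_j(b_0),b_0)$. Recall that $e^{t\G}1$ is the sum of the residues of $e^{t\zeta}(\zeta-\G)^{-1}1$.

For $b$ slightly larger than $b_0$, the value $\sigma$ is non-critical with the same index $j$, and $E_j-E_{j+1}=2\sigma(\rho_{j+1}-\sigma)>0$. Comparing the residue at $E_j$ with \eqref{limit2} for $m=0$ gives
\[
R(E_j,b)=2\sigma(\rho_{j+1}-\sigma)\,M_j(0)\,C_j\Psi_j .
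\]
The series $F_j$ terminates, so $\Psi_j$ is continuous in $b$. Letting $b\downarrow b_0$ gives $R(E_j,b_0)=M_j(0)C_j^*\Psi_j$. At $b=b_0$ the two poles merge, and therefore
\[
\Pt_t1=\bigl(M_j(0)\,C_j^*\,\Psi_j\,t+O(1)\bigr)e^{E_jt}.
\]
Lemma~\ref{relax}, used with $m=0$ and with $m=\kappa$, yields $t^{-1}e^{-E_jt}\Pt_t\J^{-\kappa}\to M_j(\kappa)C_j^*\Psi_j$.

It remains to check positivity. The last display shows that $\Psi_j$ is a non-negative element of $\mathcal V$ with $\Pt_1\Psi_j=e^{E_j}\Psi_j$. It equals $1$ at the origin, so its zero set is Lebesgue-null. Since $x(1)$ has a density, $\Psi_j>0$ everywhere. \qed

\begin{remark}
In the disc take $(\alpha,\beta)=(4,0)$, so that $\sigma=\rho_1=1$. Then $\G1=2y$ and $\G y=0$, which gives the exact formula $\E_z[e^{4iS(t)}]=(1+2t(1-|z|^2))e^{-2t}$. This agrees with the values $C_0^*=2$ and $\Psi_0=1-|z|^2$.
\end{remark}

\section{Limit theorems}\label{sec:limits}

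We now draw the consequences of the first phase for the laws of $A(t)$ and $S(t)$.

\begin{corollary}\label{joint}
On every irreducible domain, if $\J(z)>0$, then $A(t)$ converges almost surely to a variable $A_\infty$ whose characteristic function is $c(0,\beta,z)$, given by \eqref{c0}. The pair $(S(t)/\sqrt t,A(t))$ converges in law to the product of $\mathcal N(0,r/4)$ and the law of $A_\infty$.
\end{corollary}

\begin{proof}
For $\alpha=0$ we have $0\le\sigma\le b/2<\rho_1$. Proposition~\ref{reduction} and Theorem~\ref{main} give $\E_z e^{-\beta^2\langle A\rangle_\infty/2}=c(0,\beta,z)$ for $\beta\neq0$. This tends to $1$ as $\beta\to0$. So $\langle A\rangle_\infty<\infty$, and the local martingale $A$ converges. Since $I_\infty<\infty$, the variance \eqref{variance} at frequency $(\alpha/\sqrt t,\beta)$ tends almost surely to $r\alpha^2/4+\beta^2\langle A\rangle_\infty$. Dominated convergence concludes.
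\end{proof}

\begin{corollary}\label{local}
Let $\mathsf f_t$ and $\mathsf g_t$ be the densities of $S(t)$ and $\mathcal N(0,rt/4)$, and let $\mathsf N$ be the standard normal distribution function. The function $\psi_z$ in \eqref{psi} is positive, and the following hold.
\begin{enumerate}
\item[(i)] $\displaystyle\sup_{s\in\R}\Bigl|\frac{\mathsf f_t(s)}{\mathsf g_t(s)}-\psi_z\Bigl(\frac s{rt}\Bigr)\Bigr|\to0$ as $t\to\infty$.
\item[(ii)] Uniformly in $s$, $\displaystyle\mathbb P_z\Bigl(\frac{2S(t)}{\sqrt{rt}}\le s\Bigr)=\mathsf N(s)+\frac{\E_zI_\infty}{2rt}\,s\,\mathsf N'(s)+o(1/t)$, where $\E_zI_\infty=-\frac14\psi_z''(0)>0$.
\item[(iii)] Let $z=0$. If for every $t$ the variable $S(t)$ can be coupled within distance $C$ of an $\mathcal N(0,rt/4)$ variable, then $C\ge\pi r/4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{perpetuity} with $\kappa=0$ shows that $\psi_z(\xi)=\E_ze^{-2\xi^2I_\infty}$ and that $I_\infty$ has an exponential moment. Put $\varrho=I_t/(rt)<1$. Given the radial path, $S(t)$ is Gaussian with variance $(1-\varrho)rt/4$.

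(i) With $\xi=s/(rt)$,
\[
\frac{\mathsf f_t(s)}{\mathsf g_t(s)}=\E_z\Bigl[(1-\varrho)^{-1/2}e^{-2\xi^2I_t/(1-\varrho)}\Bigr].
\]
On $\{\varrho\le\frac12\}$ the integrand differs from $e^{-2\xi^2I_\infty}$ by at most $C\varrho+\min\{1,(I_\infty-I_t)/I_t\}$, uniformly in $\xi$. The expectation of this bound tends to $0$. For $t\ge1$ we have $rt-I_t\ge r-I_1$, so the event $\{\varrho>\frac12\}$ contributes at most
\[
\sqrt{rt}\;\E_z\bigl[(r-I_1)^{-1}\bigr]^{1/2}\,\mathbb P_z(I_\infty>rt/2)^{1/2}.
\]
It remains to see that $(r-I_1)^{-1}$ is integrable. By (F4), $\Phi(X(t))=\Phi(z)+nt+\mathsf M_t$ for a martingale $\mathsf M$ with $\langle\mathsf M\rangle_1=\int_0^1\sum_i\lambda_i^2\,dt=r-I_1$. If $\sup_{[0,1]}|\mathsf M|\le\frac14$, then $\sum_i\lambda_i^2\ge1-e^{-2\Phi}\ge1-e^{-1/2}$ on $[\frac12,1]$, and so $\langle\mathsf M\rangle_1>\frac16$. The exponential martingale inequality then gives $\mathbb P_z(r-I_1\le\eta)\le2e^{-1/(32\eta)}$ for $\eta\le\frac16$.

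(ii) The probability equals $\E_z\mathsf N(s/\sqrt{1-\varrho})$. Uniformly in $s$ and $\varrho\in[0,1)$, we have $\mathsf N(s/\sqrt{1-\varrho})=\mathsf N(s)+\frac\varrho2s\,\mathsf N'(s)+O(\varrho^2)$.

(iii) For $\xi>0$ the coupling gives $\E_0e^{-2\xi^2I_t}=e^{-2r\xi^2t}\,\E_0e^{4\xi S(t)}\ge e^{-4C\xi}$. Hence $\psi_0(\xi)\ge e^{-4C\xi}$. By Stirling's formula, $\psi_0(\xi)=e^{-\pi r\xi+o(\xi)}$ as $\xi\to\infty$.
\end{proof}

\appendix
\section{Auxiliary computations}\label{app}

The identities below are algebraic. They hold for arbitrary values of $b$, $p$ and $\sigma$, with $\kappa=p-\sigma$ and $\nu=b+1+(r-1)\theta$. Here $\partial_i=\partial/\partial y_i$.

\begin{lemma}\label{forms}
In the variables $y$,
\begin{equation}\label{My}
\M=2\sum_i\Bigl[y_i^2(1-y_i)\partial_i^2-\bigl(by_i+(1+\kappa)y_i^2\bigr)\partial_i+a\sum_{l\ne i}\frac{y_iy_l(1-y_i)}{y_i-y_l}\partial_i\Bigr].
\end{equation}
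The operator $\G$ annihilates $\F(p,-\sigma;\nu+\kappa;1-y)$. For a function $g$ of $u$,
\[
\G(e_r^\sigma g)=e_r^\sigma\bigl(E_r+2\K^r_{P,Q}\bigr)g,\qquad P=2+b-2\sigma,\quad Q=1-p-\sigma .
\]
\end{lemma}

\begin{proof}
To obtain \eqref{My}, insert into \eqref{sde} the identities
\begin{gather*}
\partial_{x_i}=-2y_i\tanh(x_i)\,\partial_i,\qquad \tfrac12\partial_{x_i}^2=2y_i^2(1-y_i)\partial_i^2+(2y_i-3y_i^2)\partial_i,\\
\tanh x_i\,\bigl(\coth(x_i-x_l)+\coth(x_i+x_l)\bigr)=\frac{2y_l(1-y_i)}{y_l-y_i}.
\end{gather*}
Next take $k=r$, $\xi=1-y$, $q=-\sigma$ and $c=\nu+\kappa$ in \eqref{Di}. The interaction part of $\sum_iy_iD_i$ is
\[
\theta\sum_{i\ne l}\frac{y_i+y_l}{y_i-y_l}\,y_i(1-y_i)\partial_i=(r-1)\theta\sum_iy_i(1-y_i)\partial_i+a\sum_{i\ne l}\frac{y_iy_l(1-y_i)}{y_i-y_l}\partial_i .
\]
Its other first-order terms are $-\sum_iy_i\bigl[\nu-1+(\kappa+1-(r-1)\theta)y_i\bigr]\partial_i$. Hence $\G=2\sum_iy_iD_i$, which gives the second claim.

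Finally $\G e_r^\sigma=E_re_r^\sigma$ by \eqref{Ghk}, so $e_r^{-\sigma}\G(e_r^\sigma g)=E_rg+\M g+4\sigma\sum_iy_i(1-y_i)\partial_ig$. Substituting $\partial_i=-u_i^2\partial_{u_i}$ gives the last claim.
\end{proof}

\begin{lemma}\label{powers}
Let $0\le k\le r$ and $\chi_i=y_i\partial_i\log e_k\in[0,1]$. For real $s$,
\begin{equation}\label{Gek}
\begin{aligned}
\frac{\G e_k^s}{2e_k^s}={}&s\sum_{i\le k}(s-\rho_i)+(\sigma-s)(p+s)e_1+s(s+\kappa-k\theta)(k+1)\frac{e_{k+1}}{e_k}\\
&-s(s-1)\sum_i(1-y_i)\chi_i(1-\chi_i).
\end{aligned}
\end{equation}
In particular $e_k$ is tame. Moreover,
\begin{equation}\label{Ghk}
\frac{\G h_k}{h_k}=E_k+2\sigma p\sum_{l>k}y_l+2a\sigma\sum_{i\le k<l}\frac{y_l(1-y_i)}{y_i-y_l}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat e_m$ be the elementary symmetric polynomials in the variables other than $y_i,y_l$, with $\hat e_m=0$ for $m<0$. Then
\[
(1-y_i)\partial_ie_k-(1-y_l)\partial_le_k=-(y_i-y_l)(\hat e_{k-1}+\hat e_{k-2}).
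\]
Summing over pairs in \eqref{My} gives
\begin{equation}\label{Mek}
\tfrac12\M e_k=-\Bigl(bk+a\binom k2\Bigr)e_k-(1+\kappa)\sum_iy_i^2\partial_ie_k-a\binom{k+1}2e_{k+1}.
\end{equation}
By the chain rule,
\[
\frac{\G e_k^s}{2e_k^s}=s\,\frac{\M e_k}{2e_k}+s(s-1)\sum_i(1-y_i)\chi_i^2+\sigma p\,e_1 .
\]
Now write $\chi_i^2=\chi_i-\chi_i(1-\chi_i)$, and use $\sum_i\chi_i=k$ and $\sum_iy_i\chi_i=e_1-(k+1)e_{k+1}/e_k$. This gives \eqref{Gek}. Tameness follows, since $\partial_{x_i}\log e_k=-2\chi_i\tanh x_i$ and $\M e_k/e_k$ are bounded.

For \eqref{Ghk}, apply \eqref{My} to $h_k$. Each pair $i<l\le k$ enters through
\[
\frac{y_l(1-y_i)-y_i(1-y_l)}{y_i-y_l}=-1,
\]
and for $i\le k$ the remaining coefficient of $y_i$ is $2\bigl(-\sigma(\sigma-1)-\sigma(1+\kappa)+\sigma p\bigr)=0$.
\end{proof}

\end{document}
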